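\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\begin{document}
\title[The Demailly system for a direct sum: a short proof]{A short solution of the Demailly system for direct sums of ample line bundles on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pingali's theorem that Demailly's system admits a positively curved solution on a direct sum of ample line bundles over a compact Riemann surface. The proof consists of one $C^0$ estimate, obtained from the maximum principle alone, followed by Schaefer's fixed point theorem.
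\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Hermitian metric on a holomorphic vector bundle $E$ is \emph{Griffiths positive} if its curvature $F$ makes $\langle \sqrt{-1}F\xi,\xi\rangle$ a positive $(1,1)$-form for every vector $\xi\neq0$. A bundle with such a metric is ample, and Griffiths \cite{Gri} conjectured the converse. The conjecture holds on curves \cite{Um,CF}, while counterexamples on surfaces have recently been announced \cite{DX,OAI}.

Demailly \cite{Dem} suggested constructing positively curved metrics by solving a family of elliptic systems indexed by $t\in[0,1]$. On a compact connected Riemann surface $M$ with K\"ahler form $\omega_0$, the family is as follows. Let $E$ have rank $r$ and fix a smooth metric $h_0$ on it. Write the unknown metric as $h=e^{-f}gh_0$, where $g$ is $h_0$-Hermitian, positive and of determinant $1$. The curvature $F$ of $h$ is required to satisfy
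\begin{equation}\label{eq:system}
\begin{gathered}
\det\left(\frac{\sqrt{-1}F}{\omega_0}+(1-t)\alpha_0\right)=e^{\lambda f}a_t,\\
\sqrt{-1}F-\frac1r\tr(\sqrt{-1}F)=-e^{f}\ln g\;\omega_0,
\end{gathered}
\end{equation}
where $\lambda,\alpha_0$ are constants and $a_t$ is a positive function. Set $\Delta=\sqrt{-1}\partial\bar\partial/\omega_0$. With the usual choice $\omega_0=\tr(\sqrt{-1}F_{h_0})$, the second equation turns the matrix in the first into $\Delta f+\frac1r-e^f\ln g+(1-t)\alpha_0$. This gives the form of the system in \cite[(1.2)]{Pin}.

We give a new proof of the main result of Pingali \cite[Theorem 1.1]{Pin}. In that paper $\lambda$ and $\alpha_0$ are large and $a_t$ is a particular function. These restrictions turn out to be unnecessary.

\begin{theorem}\label{thm:main}
Let $E=\oplus_{i=1}^rL_i$ be a direct sum of ample line bundles on $M$, and let $h_0$ be a direct sum of arbitrary smooth metrics $h_{0,i}$ on the $L_i$. Let $\lambda>0$, $\alpha_0\geq0$, $t\in[0,1]$, and let $a_t$ be any smooth positive function. Then \eqref{eq:system} has a smooth solution $h$ which is a direct sum and satisfies
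\begin{equation}\label{eq:cone}
\frac{\sqrt{-1}F}{\omega_0}+(1-t)\alpha_0>0.
\end{equation}
In particular, at $t=1$ the solution is Griffiths positive.
\end{theorem}

The proof in \cite{Pin} computes a Leray--Schauder degree at $t=0$ and carries it to $t=1$. It needs uniqueness and nondegeneracy of the solution at $t=0$, and an auxiliary nonlinear equation to define the compact map. Its a priori estimates are a bound on $e^f\ln g$, proved with the Green function, and a lower bound on $f$, proved by a compactness argument. The same paper reduces the case of a general bundle to a lower bound on $f$, which Murakami \cite{Mur} established for all ample bundles by the method of Uhlenbeck and Yau \cite{UY}. We treat only direct sums and use none of these results. (See \cite{Man} for related systems on vortex bundles.)

The closest earlier argument is \cite[Section 2.3]{Mur}. For a direct sum with positively curved $h_0$, Murakami replaces the compactness argument by the maximum principle. This bounds $f$ from below in terms of the oscillation of the top eigenvalue of $\ln g$. He controls that oscillation by the bound on $e^f\ln g$ and the Green function, and obtains existence from Pingali's degree theory.

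Our proof needs no analysis at $t=0$, no auxiliary nonlinear equation, no preliminary global bound on $e^f\ln g$, and no limiting argument. It has three parts.
\begin{enumerate}
\item In Section \ref{sec:fixed} we fix $t$ and rewrite \eqref{eq:system} and \eqref{eq:cone} as one semilinear equation for an unconstrained map $v:M\to\R^r$.
\item In Section \ref{sec:estimate} we deform this equation linearly to $\Delta v=v$ and bound the solutions in $C^0$. The main new point is the one-line comparison \eqref{eq:key} between two extremal points.
\item In Section \ref{sec:end} we apply Schaefer's theorem in $C^0(M,\R^r)$.
\end{enumerate}
The ideas taken from earlier work are listed in Remark \ref{rem:credit}.

\section{The Demailly system at a fixed time}\label{sec:fixed}

Fix $t$ and write $a=a_t$. For $x\in\R^r$, let $\bar x=\frac1r\sum_i x_i$.

Put $k_i=\sqrt{-1}F_{h_{0,i}}/\omega_0+(1-t)\alpha_0$. The average of this function over $M$ is
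\begin{equation}\label{eq:c}
c_i=\frac{2\pi\deg L_i}{\int_M\omega_0}+(1-t)\alpha_0>0.
\end{equation}
This inequality is our only use of ampleness. Since $c_i-k_i$ has average zero, there is a smooth function $\psi_i$ with $\Delta\psi_i=c_i-k_i$. We look for a solution of the form
\[
h=\oplus_{i}\,e^{-v_i-\psi_i}h_{0,i},\qquad v=(v_1,\dots,v_r):M\to\R^r.
\]
For this metric $\ln g=\mathrm{diag}(u_1,\dots,u_r)$, where
\begin{equation}\label{eq:fu}
f=\bar v+\bar\psi,\qquad u_i=f-v_i-\psi_i,\qquad \bar u=0,
\end{equation}
and the curvature is given by
\begin{equation}\label{eq:curv}
\frac{\sqrt{-1}F}{\omega_0}+(1-t)\alpha_0=\mathrm{diag}(c_1+\Delta v_1,\dots,c_r+\Delta v_r).
\end{equation}
The system prescribes the determinant and the trace-free part of this matrix. The next lemma recovers a positive matrix from these data.

\begin{lemma}\label{lem:root}
For $y\in\R^r$ and $\eta>0$ there is a unique number $S(y,\eta)>\max_iy_i$ such that $\prod_i(S(y,\eta)-y_i)=\eta$. The function $S$ is smooth.
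\end{lemma}
\begin{proof}
On the interval $(\max_i y_i,\infty)$, the polynomial $s\mapsto\prod_i(s-y_i)$ has positive derivative and runs from $0$ to $\infty$. Smoothness follows from the implicit function theorem.
\end{proof}

Regard \eqref{eq:fu} as defining $f$ and $u$ as functions of $(p,v)\in M\times\R^r$. Define a smooth map $X:M\times\R^r\to\R^r$ by
\[
X_i=S\big(e^fu,\,e^{\lambda f}a\big)-e^fu_i.
\]
On all of $M\times\R^r$ we then have
\begin{equation}\label{eq:X}
X_i>0,\qquad \prod_iX_i=e^{\lambda f}a,\qquad X_i-\bar X=-e^fu_i.
\end{equation}
By \eqref{eq:curv} and \eqref{eq:X}, the metric $h$ satisfies both \eqref{eq:system} and \eqref{eq:cone} whenever $v$ is a smooth solution of
\begin{equation}\label{eq:semilinear}
\Delta v=X(\cdot,v)-c,\qquad c=(c_1,\dots,c_r).
\end{equation}

\section{The a priori estimate}\label{sec:estimate}

For $0<\sigma\leq1$, consider the equation
\begin{equation}\label{eq:sigma}
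\Delta v=\sigma\big(X(\cdot,v)-c\big)+(1-\sigma)v.
\end{equation}
Let $P=\max_i\Vert\psi_i\Vert_{C^0}$, so that $|f-\bar v|\leq P$. The constants $C,C_1,C_2$ below depend only on $r,\lambda,c,P,\min a$ and $\max a$. In particular, they do not depend on $\sigma$ or $v$.

\begin{proposition}\label{prop:estimate}
Every $C^2$ solution of \eqref{eq:sigma} satisfies $\Vert v\Vert_{C^0}\leq C$.
\end{proposition}
\begin{proof}
We evaluate $f,u,X$ along $v$, so that they become functions on $M$. For any linear form $\ell$ on $\R^r$,
\begin{equation}\label{eq:max}
\ell(X)\leq\ell(c)\quad\text{at any point where $\ell(v)$ attains a nonnegative maximum.}
\end{equation}
Indeed, at such a point \eqref{eq:sigma} gives $0\geq\Delta\ell(v)\geq\sigma\,\ell(X-c)$. We apply this three times.

\smallskip
\emph{Step 1: the maximum of $\bar v$.} If this maximum is nonnegative, then at a point where it is attained, \eqref{eq:X}, the AM--GM inequality and \eqref{eq:max} give
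\[
(e^{\lambda f}a)^{1/r}\leq\bar X\leq\bar c.
\]
This bounds $f$, and hence $\bar v$, from above at that point. Thus in every case $\bar v\leq C_1$ on $M$.

Let $m=\min_k\min_Mv_k$. Then $m\leq v_k\leq rC_1-(r-1)m$ for all $k$. It therefore suffices to bound $m$ from below, and we may assume that $m\leq0$.

\smallskip
\emph{Step 2: the point where $m$ is attained.} Choose $i$ and $p$ with $v_i(p)=m$. We work at $p$. Applying \eqref{eq:max} to $\ell(v)=-v_i$ gives $X_i\geq c_i$. For every $k$ we have $v_i\leq v_k$, so by \eqref{eq:X} and \eqref{eq:fu},
\[
X_i-X_k=e^f(u_k-u_i)=e^f(v_i-v_k+\psi_i-\psi_k)\leq2Pe^f.
\]
The smallest of the $X_k$ is at most their geometric mean. Hence
\[
0<c_i\leq X_i\leq(e^{\lambda f}a)^{1/r}+2Pe^f\qquad\text{at }p.
\]
The right-hand side tends to $0$ as $f\to-\infty$. So $f(p)$ is bounded from below, and $\bar v(p)\geq-C_2$.

\smallskip
\emph{Step 3: the largest deviation below the mean.} Let $D=\max_k\max_M(\bar v-v_k)\geq0$, and choose $j$ and $q$ with $\bar v(q)-v_j(q)=D$. By the definitions of $m$ and $D$, we have $v_j(q)\geq m$ and $D\geq\bar v(p)-m$. Therefore
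\begin{equation}\label{eq:key}
\bar v(q)=D+v_j(q)\geq D+m\geq\bar v(p)\geq-C_2.
\end{equation}
In particular, $f(q)\geq-C_2-P$. Applying \eqref{eq:max} to $\ell(v)=\bar v-v_j$ gives
\[
e^fu_j=\bar X-X_j\leq\bar c-c_j\leq\bar c\qquad\text{at }q.
\]
Since $u_j(q)\geq D-2P$ by \eqref{eq:fu}, it follows that $D\leq2P+\bar c\,e^{C_2+P}$. Finally, \eqref{eq:key} also gives $m\geq-C_2-D$, which is the required lower bound.
\end{proof}

\begin{remark}\label{rem:credit}
Solving the determinant equation implicitly, as in Lemma \ref{lem:root}, follows \cite[Lemma 3.1]{Pin}, and Step 1 is the argument of \cite[Remark 2.1]{Pin}. Step 2 adapts Murakami's choice of test point \cite[Section 2.3]{Mur} to a reference metric whose curvature may change sign. Bounding $e^fu_j$ at a maximum point is a scalar form of an estimate in \cite{UY}. Testing a semilinear system against linear forms is standard in the theory of invariant sets \cite{Wei}. The role of \eqref{eq:key} is to carry the lower bound for $f$ from $p$ to $q$, the only other point where it is needed. This is why no oscillation estimate is required.
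\end{remark}

\section{Completion of the proof}\label{sec:end}

We use Schaefer's fixed point theorem \cite{Sch}, \cite[Theorem 11.3]{GT}:

\smallskip
\noindent\emph{Let $B$ be a Banach space, and let $T:B\to B$ be a continuous map that sends bounded sets to relatively compact sets. If the set of all $v\in B$ with $v=\sigma T(v)$ for some $\sigma\in[0,1]$ is bounded, then $T$ has a fixed point.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $B=C^0(M,\R^r)$ and
\[
T(v)=(1-\Delta)^{-1}\big(v+c-X(\cdot,v)\big).
\]
Since $X$ is smooth on $M\times\R^r$, the map $v\mapsto v+c-X(\cdot,v)$ is continuous on $B$ and bounded on bounded sets. The linear operator $(1-\Delta)^{-1}$ is bounded from $L^2$ to $W^{2,2}$. In real dimension two $W^{2,2}$ embeds in $C^{0,1/2}$, which embeds compactly in $C^0$. Thus $T$ is continuous and sends bounded sets to relatively compact sets.

Suppose that $v=\sigma T(v)$. If $\sigma=0$, then $v=0$. If $\sigma>0$, then $v$ lies in $W^{2,2}\subset C^{0,1/2}$, and applying $1-\Delta$ shows that it solves \eqref{eq:sigma}. Whenever $v\in C^{n,1/2}$, the right-hand side of \eqref{eq:sigma} lies in $C^{n,1/2}$, so $v\in C^{n+2,1/2}$ by Schauder regularity for $\Delta$. Hence $v$ is smooth, and Proposition \ref{prop:estimate} gives $\Vert v\Vert_{C^0}\leq C$.

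Schaefer's theorem now provides a fixed point of $T$. By the preceding paragraph with $\sigma=1$, it is a smooth solution of \eqref{eq:semilinear}. By Section \ref{sec:fixed}, the corresponding metric satisfies \eqref{eq:system} and \eqref{eq:cone}.
\end{proof}

\begin{remark}
The proof also determines the times of existence when the $L_i$ are not assumed ample. A direct sum solution of \eqref{eq:system} satisfying \eqref{eq:cone} exists at time $t$ if and only if all the numbers $c_i$ in \eqref{eq:c} are positive. Sufficiency was shown above, and necessity follows by integrating \eqref{eq:curv} over $M$.
\end{remark}

\end{document}
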